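\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\loc}{\textup{loc}}
\newcommand{\ul}{\textup{ul}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[NLS with nonlinear losses and non-decaying data]{Global well-posedness of cubic and cubic-quintic Schr\"odinger equations with nonlinear losses on $\R^3$ for non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear Schr\"odinger equations on $\R^3$ with nonlinear losses, for bounded data of any size with no prescribed behavior at infinity. For the complex Gross--Pitaevskii equation, we prove that every datum with bounded derivatives of all orders generates a unique global smooth solution, provided the cubic term is strictly monotone. For the cubic equation of either sign with an arbitrarily weak, energy-critical three-body loss, we prove global existence and uniqueness for all data in uniformly local $H^2$.
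\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two equations of nonlinear Schr\"odinger (NLS) type that describe condensates losing particles through inelastic collisions. We pose both on $\R^3$, for data that need not decay, converge, or repeat at spatial infinity. Mass and energy are then infinite, even after subtracting a background. Since waves of frequency $N$ travel at speed $N$, an unlimited amount of both can reach a given point in finite time. This is the basic obstacle to a global theory, and it is unaffected by the loss terms at the linear level.

The first model is the complex Gross--Pitaevskii equation
\begin{equation}\label{GP}
\begin{cases}
i\dt u+\Delta u=(g-i\beta)|u|^2u+i\gamma u, & (t,x)\in[0,\infty)\times\R^3,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
with $g\in\R$, $\beta>0$, and $\gamma\in\C$. It models pumped, decaying condensates \cite{KB}, and it is the complex Ginzburg--Landau equation with zero viscosity. For $\Re\gamma>0$ the zero solution is unstable, so states that fill all of space are the natural ones. We take data in $C_b^\infty=\bigcap_kC_b^k$, where $C_b^k$ consists of the functions with bounded continuous derivatives up to order $k$.

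Let us recall what is known. For decaying data, NLS with nonlinear losses was studied by Antonelli and Sparber \cite{AS} and by Antonelli, Carles, and Sparber \cite{ACS}. For the conservative Gross--Pitaevskii equation, finite-energy perturbations of a constant were treated by G\'erard \cite{Ge} on $\R^2$ and $\R^3$, and by Killip, Oh, Pocovnicu, and Vi\c{s}an \cite{KOPV} in the energy-critical cases. With positive viscosity, Ginibre and Velo \cite{GV} solved the Ginzburg--Landau equation in local spaces. There the viscosity controls the flux arriving from far away.

Without viscosity, local solutions for bounded data are available in modulation spaces \cite{BGOR,BO}. Some smoothness is needed even for the linear equation, because of dispersive blow-up \cite{BPSS}. The global problem was taken up by Oh \cite{Oh} for a class of limit periodic data on $\R$, and by Dodson, Soffer, and Spencer \cite{DSS} for lattice and regularized models in one dimension. For the cubic NLS on the line, it was recently solved by means of complete integrability by Klaus \cite{Kl} and by Kotani, Wang, Xu, and Zhang \cite{KWXZ}. We know of no global result in the literature for general bounded smooth data for a cubic Schr\"odinger equation on $\R^3$, with or without losses.

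Our first result is the following.

\begin{theorem}\label{THM:GP}
Let $|g|<\sqrt3\,\beta$ and $\gamma\in\C$. Then \eqref{GP} is globally well-posed in $C_b^\infty(\R^3)$. More precisely, for every $u_0\in C_b^\infty(\R^3)$ there is a solution $u\in C([0,\infty);C_b^\infty)$. It is unique in $C([0,T];C_b^4)$ for each $T>0$, and it depends continuously on $u_0$.
\end{theorem}

\begin{remark}
If $u_0$ is almost periodic with frequencies in an additive group $\Gamma\subset\R^3$, then so is $u(t)$; see Lemma~\ref{LEM:local}. In particular, all smooth quasi-periodic data yield global solutions, with no smallness or Diophantine condition.
\end{remark}

Theorem~\ref{THM:GP} is proved in Section~\ref{SEC:GP}. The hypothesis $|g|<\sqrt3\beta$ makes the cubic term monotone, a fact long used for the Ginzburg--Landau equation \cite{GV,OY}. Consequently, the mean square of $\dt u$ obeys a Gronwall bound. We deduce that the mass at frequency $N$ which can reach a point within time $T$ is $O((NT)^3N^{-4})$. The scale-invariant amount for the cubic equation is $N^{-1}$, so the problem is exactly critical in three dimensions. We then prove a regularity criterion at this critical level. After rescaling, the low frequencies and the gain become small on a short time interval. Handling a background as a subcritical perturbation of a scale-invariant problem, with a time step fixed by a Gronwall bound, is the scheme of \cite{TVZ,KOPV}. Our argument does not cover $|g|\geq\sqrt3\beta$, and in particular it does not cover the conservative equation.

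\medskip
The second model is the cubic-quintic NLS
\begin{equation}\label{CQ}
\begin{cases}
i\dt u+\Delta u=(g-i\beta)|u|^2u-i\sigma|u|^4u+i\gamma u, & (t,x)\in[0,\infty)\times\R^3,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $g,\beta\in\R$ and $\gamma\in\C$ are now arbitrary, and $\sigma\in\C$ satisfies $2|\sigma|<3\Re\sigma$. Every $\sigma>0$ is allowed. For $\beta=\gamma=0$ and $\sigma>0$, this is the standard model of an atomic condensate with three-body recombination; see \cite{KMS,AS}. The quintic term is energy-critical.

Write $B_r=B(0,r)$ and $\|f\|_{H^s_\ul}=\sup_z\|f\|_{H^s(B(z,1))}$. Let $\mathcal X$ be the vector space of all $u\in C([0,\infty);L^2_\loc)\cap L^6_\loc([0,\infty)\times\R^3)$ with the following property. For each $T>0$ there are a constant $M$ and functions $h_r$, $r\geq1$, such that
\begin{equation}\label{classX}
\begin{gathered}
\|h_r\|_{L^\infty_tH^2_x([0,T]\times\R^3)}\leq Mr^{3/2},\\
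\|u-h_r\|^2_{L^\infty_tL^2_x([0,T]\times B_r)}+\|u-h_r\|^6_{L^6_{t,x}([0,T]\times B_r)}\leq Mr^{-1}.
\end{gathered}
\end{equation}
The $h_r$ need not solve any equation, so this is only a regularity condition. It is weaker than $u\in L^\infty_\loc([0,\infty);H^2_\ul)$.

\begin{theorem}\label{THM:CQ}
For every $u_0\in H^2_\ul(\R^3)$, equation \eqref{CQ} has a unique distributional solution $u\in\mathcal X$. It belongs to $L^\infty([0,T];L^2_\ul)$ for every $T$. For data in a bounded subset of $H^2_\ul$, we have
\begin{equation}\label{holder}
\|u-\tilde u\|_{L^\infty([0,T];L^2_\ul)}\lesssim_T\|u_0-\tilde u_0\|_{L^2_\ul}^{1/4}.
\end{equation}
\end{theorem}

Theorem~\ref{THM:CQ} is proved in Section~\ref{SEC:CQ}. The bound $O(N^{-1})$ on the mass at frequency $N$ is supercritical for the quintic term. It suffices for existence and uniqueness, but we do not prove that these solutions remain smooth.

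\section{Notations and Comparison Lemma}

\subsection{Notations}
We write $X\lesssim Y$ if $X\leq CY$, where $C$ may depend on the coefficients of the equation, and we set $\jb{x}=(1+|x|^2)^{1/2}$. The letters $K,L,N$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth radial function $0\leq\chi\leq1$ that equals $1$ on $B_1$ and is supported in $B_2$. Let $P_{\leq N}=\chi(D/N)$, $P_1=P_{\leq1}$, and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$. We abbreviate $u_N=P_Nu$ and $u_{\leq N}=P_{\leq N}u$. The kernel $k_N$ of $P_N$ is real and even, and it has mean zero if $N\geq2$.

For a mixed Lebesgue norm $X$ and $r>0$, put
\[
\|f\|_{X,r}:=\sup_{z\in\R^3}\|\mathbf 1_{B(z,r)}f\|_X,\qquad \|f\|_{2,r}:=\|f\|_{L^2_x,r}.
\]
These norms are translation invariant, increase with $r$, and obey H\"older's inequality. Doubling $r$ changes them by a bounded factor. By covering,
\begin{equation}\label{cover}
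\|f\|_{L^5_{t,x},N}\lesssim(N/K)^{3/5}\|f\|_{L^5_{t,x},K}\quad\text{for }K\leq N.
\end{equation}
If $k$ is bounded and rapidly decreasing, $r\geq N^{-1}$, and $1\leq p_1\leq p_2\leq\infty$, then
\begin{equation}\label{young}
\|N^3k(N\cdot)*f\|_{L^q_tL^{p_2}_x,r}\lesssim N^{\frac3{p_1}-\frac3{p_2}}\|f\|_{L^q_tL^{p_1}_x,r}.
\end{equation}
To see this, cut the kernel into cubes of side $r$ and apply Young's inequality to each piece. In particular, Bernstein's inequalities hold in these norms.

We use the Strichartz norm $\|f\|_S=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^{10/3}_{t,x}}$ and the estimate (see \cite{KT})
\begin{equation}\label{strichartz}
\Big\|e^{it\Delta}f+\int_0^te^{i(t-s)\Delta}(R+R')\,ds\Big\|_S\lesssim\|f\|_2+\|R\|_{L^1_tL^2_x}+\|R'\|_{L^{10/7}_{t,x}}.
\end{equation}

The local theory for \eqref{GP} is standard.

\begin{lemma}\label{LEM:local}
For $u_0\in C_b^\infty$, equation \eqref{GP} has a maximal solution $u\in C([0,T^*);C_b^\infty)$. It is unique in $C([0,T];C_b^4)$ and depends continuously on $u_0$. If $T^*<\infty$, then $\|u(t)\|_{C_b^4}$ is unbounded as $t\to T^*$. Almost periodicity with frequencies in a given additive group is preserved.
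\end{lemma}

\begin{proof}
The modulation space $M^{\infty,1}(\R^3)$ is a Banach algebra, closed under conjugation, with $C_b^4\subset M^{\infty,1}\subset C_b^0$. The operators $e^{it\Delta}$ form a strongly continuous group on it; see \cite{BGOR,BO}. Picard iteration therefore solves \eqref{GP} uniquely, for a time depending only on $\|u_0\|_{M^{\infty,1}}$. Each derivative $\partial^\alpha u$ solves a linear equation with coefficients quadratic in $u$ and a source involving only lower derivatives. By induction, it stays in $M^{\infty,1}$ as long as $u$ does, and it depends continuously on the data.

The trigonometric polynomials with frequencies in $\Gamma$ span a closed subalgebra that is invariant under conjugation and under $e^{it\Delta}$. By Bochner--Fej\'er approximation in $C_b^4$, it contains the almost periodic data in question.
\end{proof}

\subsection{Comparison lemma}
Both equations have the form
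\begin{equation}\label{abstract}
\dt u=i\Delta u-G(u),
\end{equation}
where $G$ is a polynomial in $z,\bar z$ of degree $p\in\{3,5\}$ with $G(0)=0$. We write $G'(z)$ for its real-linear differential. Let $\kappa=\beta+ig$ and $F(z)=|z|^2z$, so that $F'(z)w=2|z|^2w+z^2\bar w$. Then
\begin{equation}\label{cubicmono}
\Re\big(\kappa F'(z)w\cdot\bar w\big)\geq(2\beta-|\kappa|)|z|^2|w|^2,
\end{equation}
and $2\beta>|\kappa|$ precisely when $|g|<\sqrt3\beta$. For $\sigma|z|^4z$, the corresponding lower bound is $(3\Re\sigma-2|\sigma|)|z|^4|w|^2$. Hence, under the hypotheses of either theorem,
\begin{equation}\label{mono1}
\Re\big(G'(z)w\cdot\bar w\big)\geq(c|z|^{p-1}-C)|w|^2,\qquad |G'(z)w|\lesssim(1+|z|^{p-1})|w|,
\end{equation}
with $c>0$. Integrating along a segment gives, with a smaller $c$,
\begin{equation}\label{mono2}
\Re\big[(G(z)-G(\tilde z))\overline{(z-\tilde z)}\big]\geq c|z-\tilde z|^{p+1}-C|z-\tilde z|^2.
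\end{equation}

We first treat decaying data. As in Kato \cite{Ka87}, we estimate $\dt v$ and then recover $\Delta v$ from the equation.

\begin{lemma}\label{LEM:H2}
For $\phi\in H^2(\R^3)$, equation \eqref{abstract} has a unique solution $v\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ with $v(0)=\phi$. It satisfies
\begin{equation}\label{H2}
\|v(t)\|_{H^2}+\|\dt v(t)\|_2\lesssim e^{Ct}\big(\|\phi\|_2+\|i\Delta\phi-G(\phi)\|_2\big).
\end{equation}
Any two such solutions obey $\|v(t)-\tilde v(t)\|_2\leq e^{Ct}\|\phi-\tilde\phi\|_2$.
\end{lemma}

\begin{proof}
As $H^2(\R^3)$ is an algebra, it suffices to prove the estimates on the interval of existence. The bound on differences follows from \eqref{mono2}. Applying it with $\tilde v=0$ and with time translates of $v$, we bound $\|v\|_2$ and $\|\dt v\|_2$.

Next, pairing the equation with $-\Delta v$ gives
\[
-i\|\Delta v\|_2^2=-\int\dt v\,\Delta\bar v\,dx+J,\qquad J:=\sum_j\int G'(v)\partial_jv\cdot\partial_j\bar v\,dx.
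\]
The real part yields $\Re J\leq\|\dt v\|_2\|\Delta v\|_2$, while \eqref{mono1} yields $|J|\lesssim\Re J+C'\|\nabla v\|_2^2$. Thus $\|\Delta v\|_2^2\lesssim(\|\dt v\|_2+\|v\|_2)\|\Delta v\|_2$.
\end{proof}

The next lemma is our substitute for finite speed of propagation. For $r\geq1$ let $\chi_r=\chi(\cdot/r)$. Since
\[
\int\chi_r^6|\nabla f|^2=-\Re\int\chi_r^6\bar f\Delta f+\frac12\int\Delta(\chi_r^6)|f|^2
\]
and $|\Delta(\chi_r^6)|\lesssim\chi_r^4$, we have
\begin{equation}\label{interp}
\|\chi_r^3\nabla f\|_2^2\lesssim\|\chi_r^4f\|_2\|f\|_{H^2(B_{2r})}.
\end{equation}

\begin{lemma}[Comparison lemma]\label{LEM:comp}
Let $r\geq1$, and let $v,\tilde v\in C_tH^2_x\cap C^1_tL^2_x$ solve \eqref{abstract} on $[0,T]\times B_{2r}$. Put $w=v-\tilde v$ and $H=\sup_t\|w(t)\|_{H^2(B_{2r})}$. Then
\[
\|w\|^2_{L^\infty_tL^2_x([0,T]\times B_r)}+\|w\|^{p+1}_{L^{p+1}_{t,x}([0,T]\times B_r)}\lesssim e^{CT}\big(\|w(0)\|^2_{L^2(B_{2r})}+T^4r^{-4}H^2\big).
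\]
The same holds for balls with any center.
\end{lemma}

\begin{proof}
Let $m(t)=\|\chi_r^4w(t)\|_2^2$. By \eqref{mono2}, \eqref{interp}, and Young's inequality,
\begin{align*}
m'+2c\int\chi_r^8|w|^{p+1}&\leq Cm+2\int\nabla(\chi_r^8)\cdot\Im(\bar w\nabla w)\\
&\leq Cm+Cr^{-1}H^{1/2}m^{3/4}\leq(C+T^{-1})m+CT^3r^{-4}H^2.
\end{align*}
Gronwall's inequality completes the proof.
\end{proof}

\section{Global Well-Posedness of the Complex Gross--Pitaevskii Equation on $\R^3$}\label{SEC:GP}

The proof of Theorem~\ref{THM:GP} has two parts: a scale-invariant regularity criterion, and the verification of its hypotheses near a putative blow-up time. The criterion reads as follows.

\begin{proposition}\label{PROP:reg}
Let $|g|<\sqrt3\beta$. There is $\eps=\eps(g,\beta)\in(0,1)$ with the following property. Let $u\in C([0,1);C_b^\infty)$ solve \eqref{GP} with $|\gamma|\leq1$, and suppose that for all $s,t\in[0,1)$,
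\begin{align}
\|u_N(t)\|_{2,N}&\leq\eps N^{-1/2}&&\text{for }N\geq1,\label{A1}\\
\|u_N(t)-u_N(s)\|_{2,N}&\leq|t-s|^{1/4}&&\text{for }N\geq2.\label{A2}
\end{align}
Then $\sup_{0\leq t<1}\|u(t)\|_{C_b^4}<\infty$.
\end{proposition}

Condition \eqref{A1} is a localized form of smallness in the critical Besov space $B^{1/2}_{2,\infty}$; such spaces were used for NLS by Planchon \cite{Pl}. The localization causes a new difficulty. A wave of frequency $N$ crosses $N/K$ of the balls on which $u_K$ is controlled, for every $K\leq N$, and these contributions must be summed.

\subsection{A smoothing estimate}
We first show that the low frequencies of $u$ are smooth, in the sense of Kato \cite{Ka66}, with respect to free waves of high frequency.

\begin{lemma}\label{LEM:Kato}
Assume \eqref{A1} and \eqref{A2} with $\eps\leq1$. If $N\geq16$ and $\hat f$ is supported in $\{N/4\leq|\xi|\leq4N\}$, then
\[
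\|u_{\leq N/16}\,e^{it\Delta}f\|_{L^2([0,1)\times\R^3)}\lesssim\|f\|_2.
\]
\end{lemma}

\begin{proof}
Fix $K\leq N/16$ and set $A=\min(K,N/K)^{1/10}$. We will prove
\begin{equation}\label{KatoK}
\|u_Ke^{it\Delta}f\|_{L^2_{t,x}}^2\lesssim A^{-1/2}\|f\|_2^2.
\end{equation}
This suffices, because $\sum_KA^{-1/4}\lesssim1$.

Partition frequency space into cubes of side $K$. The spectrum of $|u_K|^2$ lies in $\{|\xi|\leq4K\}$. Hence, on expanding the left side of \eqref{KatoK}, each cube interacts with only $O(1)$ others. We may therefore assume that $\hat f$ is supported in a single cube, whose center $\xi_0$ satisfies $|\xi_0|\sim N$.

Let $\mathcal K(\tau,x)$ be the kernel of $e^{i\tau\Delta}\chi((D-\xi_0)/K)^2$. By scaling, Galilean invariance, and stationary phase,
\begin{equation}\label{kernel}
|\mathcal K(\tau,x)|\lesssim K^3\jb{K^2\tau}^{-3/2}\Big\langle\frac{K(x-2\tau\xi_0)}{\jb{K^2\tau}}\Big\rangle^{-10}.
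\end{equation}
By the $TT^*$ argument and Schur's test with weight $|u_K|$, estimate \eqref{KatoK} follows from
\begin{equation}\label{schur}
\sup_{t,x}\int_0^1\!\!\int|\mathcal K(t-s,x-y)|\,|u_K(s,y)|^2\,dy\,ds\lesssim A^{-1/2}.
\end{equation}
For $|\tau|\leq1$, the spatial width $\jb{K^2\tau}/K$ in \eqref{kernel} is $O(K)$. Thus, for any function $q$,
\begin{equation}\label{slice}
\int|\mathcal K(\tau,x-y)|\,|q(y)|^2\,dy\lesssim K^3\jb{K^2\tau}^{-3/2}\|q\|_{2,K}^2.
\end{equation}
Together with \eqref{A1}, this proves \eqref{schur} for $K=1$. For general $K$, it shows that the region $|t-s|\geq AK^{-2}$ contributes $O(A^{-1/2})$.

Divide the remaining range of $s$ into $O(A^2)$ intervals $J$ of length at most $A^{-1}K^{-2}$, and pick $s_J\in J$. On $J$, write $u_K(s)=[u_K(s)-u_K(s_J)]+u_K(s_J)$. By \eqref{slice} and \eqref{A2}, the differences contribute in total
\[
\lesssim(A^{-1}K^{-2})^{1/2}\int_\R K^3\jb{K^2\tau}^{-3/2}\,d\tau\lesssim A^{-1/2}.
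\]

For the frozen term, we use that the kernel moves quickly. Split $J$ into at most $1+NK^{-3}$ intervals $J'$ of length at most $K/N$. For $s\in J'$, the point $x(s)=x-2(t-s)\xi_0$ stays within $O(K)$ of a fixed point $z$. As $K/A\geq1/K$, we obtain
\[
\int_{J'}|\mathcal K(t-s,x-y)|\,ds\lesssim K^3\int_{J'}\Big\langle\frac{K(x(s)-y)}A\Big\rangle^{-10}ds\lesssim K^3\frac A{KN}\Big\langle\frac{y-z}K\Big\rangle^{-8}.
\]
By \eqref{A1}, integrating this against $|u_K(s_J,y)|^2$ gives $O(AK/N)$. The sum over all $J'$ and $J$ is $O(A^3(K/N+K^{-2}))=O(A^{-7})$. This proves \eqref{schur}.
\end{proof}

As in Rodnianski and Schlag \cite{RS}, smoothness yields a Strichartz estimate. Let $\tilde P_N$ be a smooth projection whose symbol equals $1$ on $\{N/3\leq|\xi|\leq3N\}$ and is supported in $\{N/4\leq|\xi|\leq4N\}$. Then, on any $[0,T]\subset[0,1)$,
\begin{equation}\label{KS}
\Big\|\int_0^te^{i(t-s)\Delta}\tilde P_N\big(|u_{\leq N/16}|\,R\big)\,ds\Big\|_S\lesssim\|R\|_{L^2_{t,x}}.
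\end{equation}
Indeed, the $L^\infty_tL^2_x$ bound is the dual of Lemma~\ref{LEM:Kato}. Combined with \eqref{strichartz}, it gives the $L^{10/3}_{t,x}$ bound for the integral over all of $[0,T]$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^{q_1}_t$ to $L^{q_2}_t$, with $q_1<q_2$, remains bounded when its kernel is restricted to $s<t$. We apply it with $q_1=2$ and $q_2=10/3$.

\subsection{The regularity criterion}

\begin{proof}[Proof of Proposition~\ref{PROP:reg}]
Fix $T<1$. All spacetime norms are taken over $[0,T]$, and implicit constants depend only on $g$ and $\beta$. Define
\[
b_N:=N^{1/2}\|u_N\|_{S,N},\qquad\delta=\delta(T):=\sup_Nb_N.
\]
Since $u\in C^1([0,T];C_b^\infty)$, the numbers $b_N$ decay faster than any power of $N$, and $\delta$ is continuous in $T$. By \eqref{A1} and Bernstein's inequality, $\delta(0)\leq\eps$ and $b_N\lesssim\eps$ for $N\leq8$. We claim that
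\begin{equation}\label{recursion}
b_N\lesssim N^{1/2}\|u_N(0)\|_{2,N}+(\delta+\delta^2)\sum_{L\geq N/8}(N/L)^{1/2}b_L\qquad\text{for }N\geq16.
\end{equation}

Assume this for the moment. Then $\delta\lesssim\eps+\delta^2+\delta^3$, and a continuity argument gives $\delta\lesssim\eps$ for all $T<1$, provided $\eps$ is small. Multiplying \eqref{recursion} by $N^{10}$, we find
\[
\sup_NN^{10}b_N\lesssim C(u(0))+\eps\sup_NN^{10}b_N.
\]
For small $\eps$, this bounds $\sup_NN^{10}b_N$ independently of $T$. By Bernstein's inequality, $\|u_N(t)\|_\infty\leq C(u(0))N^{-9}$ on $[0,1)$, which proves the proposition.

To prove \eqref{recursion}, fix $N\geq16$ and write
\[
a=u_{\leq N/16},\qquad h=u-a=\sum_{L\geq N/8}u_L.
\]

\smallskip\noindent\emph{Step 1: Linearization.}
Let $d_y(x)=|a(x-y)-a(x)|$. From $|F'(z)-F'(\tilde z)|\lesssim|\tilde z||z-\tilde z|+|z-\tilde z|^2$, we see that
\[
F(u(x-y))-F(a(x-y))-F'(a(x))h(x-y)
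\]
is $O\big((|a(x)|\ell+\ell^2)|h(x-y)|\big)$, where $\ell=d_y(x)+|h(x-y)|$. We integrate against the real kernel $k_N(y)$. Since $P_NF(a)=0$ and $P_Nh=u_N$, this gives
\begin{equation}\label{paralin}
|P_NF(u)-F'(a)u_N|\lesssim|a|E_1+E_2,
\end{equation}
where
\[
E_j(x):=\int|k_N(y)|\,d_y(x)^j\,|h(x-y)|\,dy+\big(|k_N|*|h|^{j+1}\big)(x).
\]

By interpolation, $S$ controls $L^5_tL^{30/11}_x$. Bernstein's inequality then yields
\[
\|u_L\|_{L^5_{t,x},L}\lesssim\delta,\qquad\|u_L\|_{L^5_tL^4_x,L}\lesssim\delta L^{-3/20}.
\]
Summing over $L$, with the help of \eqref{cover}, we get
\begin{gather*}
\|d_y\|_{L^5_{t,x},N}\leq|y|\,\|\nabla a\|_{L^5_{t,x},N}\lesssim|y|\sum_{K\leq N}K(N/K)^{3/5}\delta\lesssim N|y|\delta,\\
\|h\|_{L^5_tL^4_x,N}\lesssim\delta N^{-3/20}.
\end{gather*}
In each term of $E_j$, we place one factor $h$ in $L^{10/3}_{t,x}$ and use these two bounds on the other factors. For the convolution term, \eqref{young} costs $N^{3j/20}$, which is cancelled by the $j$ factors in $L^5_tL^4_x$. Hence
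\begin{equation}\label{errors}
\|E_1\|_{L^2_{t,x},N}+\|E_2\|_{L^{10/7}_{t,x},N}\lesssim e_N:=(\delta+\delta^2)\sum_{L\geq N/8}L^{-1/2}b_L.
\end{equation}

\smallskip\noindent\emph{Step 2: Localization.}
Let $\omega_0$ be the convolution of $\jb x^{-4}$ with a nonzero, nonnegative Schwartz function whose spectrum lies in $B_1$. Then $\omega_0\sim\jb x^{-4}$ and $|\nabla\omega_0|+|\Delta\omega_0|\lesssim\omega_0$. Put $\omega=\omega_0((\cdot-z)/N)$. Because $\jb k^{-4}$ is summable over $\mathbb Z^3$, we have $\sup_z\|\omega f\|_X\sim\|f\|_{X,N}$.

The function $\psi=\omega u_N$ satisfies $\psi=\tilde P_N\psi$. By \eqref{paralin}, it solves
\begin{equation}\label{psi}
\dt\psi=i\Delta\psi-\kappa F'(a)\psi+R_1+R_2+R_3,
\end{equation}
where $|R_1|\lesssim|a|\omega E_1$, $|R_2|\lesssim\omega E_2$, and
\[
R_3=\gamma\psi-2i\nabla\omega\cdot\nabla u_N-i(\Delta\omega)u_N,\qquad\|R_3(t)\|_2\lesssim\|u_N(t)\|_{2,N}.
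\]

\smallskip\noindent\emph{Step 3: Dissipation and dispersion.}
Let
\[
Y=\|u_N(0)\|_{2,N}+e_N+\int_0^T\|u_N(t)\|_{2,N}\,dt.
\]
We pair \eqref{psi} with $\psi$ and use \eqref{cubicmono} and \eqref{errors}. The result is
\[
\|a\psi\|_{L^2_{t,x}}^2\lesssim Y^2+Y\|a\psi\|_{L^2_{t,x}}+Y\|\psi\|_S.
\]
On the other hand, we may apply $\tilde P_N$ to the Duhamel formula for \eqref{psi}. We estimate $F'(a)\psi$ and $R_1$ by \eqref{KS}, and the remaining terms by \eqref{strichartz}. This gives
\[
\|\psi\|_S\lesssim Y+\|a\psi\|_{L^2_{t,x}}.
\]
The last two inequalities imply $\|\psi\|_S\lesssim Y$. Taking the supremum over $z$, we obtain $\|u_N\|_{S,N}\lesssim Y$. The same bound holds on every $[0,T']\subset[0,T]$, so Gronwall's inequality removes the integral from $Y$. This is \eqref{recursion}.
\end{proof}

\subsection{Global existence}
We now prove Theorem~\ref{THM:GP}. By Lemma~\ref{LEM:local}, it suffices to assume $T^*<\infty$ and to bound $\|u(t)\|_{C_b^4}$ near $T^*$.

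\smallskip\noindent\emph{Step 1: Mean densities.}
Let $f$ be either $u$ or $\dt u$. By \eqref{mono2} and \eqref{mono1}, respectively,
\[
\frac d{dt}\int\chi_r(x-z)|f|^2\,dx\leq C\int\chi_r(x-z)|f|^2\,dx+Cr^2\|f\|_\infty\|\nabla f\|_\infty.
\]
On a compact subinterval of $[0,T^*)$, the last term is $O(r^2)$ uniformly in $z$. Therefore there is $M\geq1$, depending only on $u_0$ and $T^*$, such that for every $t_0<T^*$,
\begin{equation}\label{density}
\limsup_{r\to\infty}r^{-3/2}\big(\|u(t_0)\|_{2,r}+\|\dt u(t_0)\|_{2,r}\big)\leq M.
\end{equation}

\smallskip\noindent\emph{Step 2: Approximation by decaying solutions.}
Let $0<T<\min(1,T^*)$, to be chosen below, and put $t_0=T^*-T$. Implicit constants do not depend on $T$.

Given $z$ and $r$, choose a cutoff that equals $1$ on $B(z,2r)$, vanishes outside $B(z,2r+1)$, and has derivatives of size $O(1)$. Let $\phi$ be its product with $u(t_0)$. The transition layer has volume $O(r^2)$. Thus \eqref{density} provides $r_0=r_0(t_0)\geq2$ such that
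\[
\|\phi\|_2+\|i\Delta\phi-G(\phi)\|_2\lesssim Mr^{3/2}\qquad\text{for all }z\text{ and all }r\geq r_0.
\]
Let $v_r$ be the solution with $v_r(t_0)=\phi$. By Lemmas~\ref{LEM:H2} and~\ref{LEM:comp}, on $[t_0,T^*]$ we have
\begin{equation}\label{vr}
\|v_r\|_{H^2}+\|\dt v_r\|_2\lesssim Mr^{3/2},\qquad\|v_{2r}-v_r\|_{L^2(B(z,r))}\lesssim MT^2r^{-1/2}.
\end{equation}

For fixed $t<T^*$, Lemma~\ref{LEM:comp} also applies to $u$ and $v_\rho$ on $[t_0,t]$, with $H\leq C(t)\rho^{3/2}$. It shows that $v_\rho(t)\to u(t)$ in $L^2_\loc$ as $\rho\to\infty$. Summing \eqref{vr} over the radii $2^jr$, we conclude that
\begin{equation}\label{approx}
\|u(t)-v_r(t)\|_{L^2(B(z,r))}\lesssim MT^2r^{-1/2}\qquad\text{for }t\in[t_0,T^*),\ r\geq r_0.
\end{equation}
In particular, $\|u(t)\|_{2,r}\lesssim Mr^{3/2}$ for such $t$ and $r$.

\smallskip\noindent\emph{Step 3: Critical bounds.}
For $s,t\in[t_0,T^*)$, $r\geq r_0$, and $y\in\R^3$, estimates \eqref{vr} and \eqref{approx} imply
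\begin{align}
\|u(t,\cdot+y)+u(t,\cdot-y)-2u(t)\|_{2,r}&\lesssim M\big(|y|^2r^{3/2}+T^2r^{-1/2}\big),\label{spacediff}\\
\|u(t)-u(s)\|_{2,r}&\lesssim M\big(|t-s|r^{3/2}+T^2r^{-1/2}\big).\label{timediff}
\end{align}
For \eqref{spacediff}, we compare with $v_r$ on $B(z,r/2)$ if $|y|\leq r/2$. Otherwise we simply use $\|u(t)\|_{2,r}\lesssim Mr^{3/2}$.

Put $\eta=MT^{3/2}$, fix a dyadic $N_0\geq r_0/T$, and let $N\geq N_0$. The kernel $k_N$ is even and has mean zero. Integrating \eqref{spacediff} with $r=NT$ against $|k_N(y)|$ therefore gives
\begin{equation}\label{B1}
\|u_N(t)\|_{2,NT}\lesssim\eta N^{-1/2}.
\end{equation}
We also have
\begin{equation}\label{B2}
\|u_N(t)-u_N(s)\|_{2,NT}\lesssim\eta|t-s|^{1/4}.
\end{equation}
For $|t-s|\geq N^{-2}$, this follows from \eqref{B1}. For $0<|t-s|<N^{-2}$, it follows from \eqref{timediff} with $r=T|t-s|^{-1/2}\geq NT$. Finally, Bernstein's inequality yields
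\begin{equation}\label{B3}
\|u_{\leq N}(t)\|_\infty\lesssim M(N_0r_0)^{3/2}+\eta N.
\end{equation}

\smallskip\noindent\emph{Step 4: Rescaling.}
Let $\lambda^{-1}\geq N_0$ be dyadic, with $\lambda^2\leq T$ and $\lambda^2|\gamma|\leq1$. The function
\[
U(t,x)=\lambda u(T^*-\lambda^2+\lambda^2t,\lambda x),\qquad0\leq t<1,
\]
solves \eqref{GP} with $\gamma$ replaced by $\lambda^2\gamma$. For $K\geq2$, the piece $U_K$ is the rescaling of $u_N$ with $N=K/\lambda$. Balls of radius $K$ correspond to balls of radius $\lambda K\leq NT$, and $L^2$ norms are multiplied by $\lambda^{-1/2}$. Hence \eqref{B1}--\eqref{B3} become
\begin{gather*}
\|U_K(t)\|_{2,K}\lesssim\eta K^{-1/2},\qquad\|U_K(t)-U_K(s)\|_{2,K}\lesssim\eta|t-s|^{1/4}\qquad(K\geq2),\\
\|U_1(t)\|_{2,1}\lesssim\lambda M(N_0r_0)^{3/2}+\eta.
\end{gather*}

We first choose $T$ so that $\eta$ is a small multiple of $\eps$. This is possible because $M$ does not depend on $t_0$. The choice fixes $r_0$ and $N_0$, and we then take $\lambda$ sufficiently small. Now $U$ satisfies \eqref{A1} and \eqref{A2}. By Proposition~\ref{PROP:reg}, $\|u(t)\|_{C_b^4}$ is bounded on $[T^*-\lambda^2,T^*)$, which contradicts $T^*<\infty$. Theorem~\ref{THM:GP} is proved. \qed

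\section{Global Well-Posedness of the Cubic-Quintic NLS with Three-Body Loss on $\R^3$}\label{SEC:CQ}

Throughout this section, $G$ is the nonlinearity of \eqref{CQ}, so $p=5$. We work on a fixed but arbitrary interval $[0,T]$, and constants may depend on $T$.

\subsection{Global existence}
Here constants may also depend on $\|u_0\|_{H^2_\ul}$, which controls $\|u_0\|_\infty$. For dyadic $r\geq1$, let $v_r$ be the solution from Lemma~\ref{LEM:H2} with initial datum $\chi_{2r}u_0$. Then $\|v_r\|_{L^\infty_tH^2_x}\lesssim r^{3/2}$. The data of $v_r$ and $v_{2r}$ agree on $B_{2r}$, so Lemma~\ref{LEM:comp} gives
\[
\|v_{2r}-v_r\|^2_{L^\infty_tL^2_x([0,T]\times B_r)}+\|v_{2r}-v_r\|^6_{L^6_{t,x}([0,T]\times B_r)}\lesssim r^{-1}.
\]
Thus $v_r$ converges in $C_tL^2_\loc\cap L^6_\loc$ to a function $u$, and the same bound holds for $u-v_r$. As $G(v_r)\to G(u)$ in $L^{6/5}_\loc$, the limit solves \eqref{CQ}. It satisfies \eqref{classX} with $h_r=v_{r'}$, where $r'\in[r,2r)$ is dyadic.

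The space $\mathcal X$ is invariant under spatial translations. By the uniqueness proved below, centering the construction at any other point produces the same $u$. This gives the bound in $L^2_\ul$. For two data, the last assertion of Lemma~\ref{LEM:H2} now yields
\[
\|u-\tilde u\|_{L^\infty_tL^2_\ul}\lesssim r^{3/2}\|u_0-\tilde u_0\|_{L^2_\ul}+r^{-1/2}.
\]
Optimizing in $r\geq1$ proves \eqref{holder}.

\subsection{Uniqueness}
The flux of mass is defined for functions in $H^{1/2}_\loc$, and \eqref{classX} falls short of this regularity by a logarithm. We therefore mollify at a scale that is a negative power of the localization radius.

Let $u,\tilde u\in\mathcal X$ be solutions with the same datum. Put $w=u-\tilde u$ and $\mathcal G=G(u)-G(\tilde u)$, and let $h_\rho$ be functions satisfying \eqref{classX} for $w$. Constants may depend on the bounds in \eqref{classX}.

Fix $r\geq2$. Let $\varphi$ be an even, nonnegative, smooth function of integral one, supported in the ball of radius $\vartheta=r^{-100}$ and obtained by rescaling a fixed bump function. Set
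\[
W=\varphi*w,\qquad m(t)=\|\chi_r^4W(t)\|_2^2.
\]
Since $\dt W=i\Delta W-\varphi*\mathcal G$ and $m(0)=0$, we have
\begin{equation}\label{mW}
m(t)=\int_0^t\Phi\,ds-2\Re\int_0^t\!\!\int\mathcal G\;\overline{\varphi*(\chi_r^8W)}\,dx\,ds,
\end{equation}
where
\[
\Phi:=2\int\nabla(\chi_r^8)\cdot\Im(\overline W\nabla W)\,dx.
\]

Consider first the nonlinear term. By \eqref{classX} and Sobolev embedding, the norms of $u$ and $\tilde u$ in $L^6([0,T]\times B_{4r})$ are $O(r^{3/2})$. Hence the norm of $\mathcal G$ in $L^{6/5}([0,T]\times B_{4r})$ is $O(r^{15/2})$. Next, we use \eqref{classX} with $\rho=r^{60}$ and the embedding $H^2\subset W^{1,6}$. For $|y|\leq2\vartheta$, this gives
\[
\|w(\cdot+y)-w\|_{(L^6_{t,x}\cap L^\infty_tL^2_x)([0,T]\times B_{3r})}\lesssim\rho^{-1/6}+\vartheta\rho^{3/2}\lesssim r^{-10}.
\]
It follows that
\[
\|\varphi*(\chi_r^8W)-\chi_r^8w\|_{L^6_{t,x}}+\|\chi_r^4(W-w)\|_{L^\infty_tL^2_x}\lesssim r^{-10}.
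\]
By \eqref{mono2}, the last term in \eqref{mW} is therefore at most $C\int_0^tm\,ds+Cr^{-1}$.

To estimate $\Phi$, write $W=W_0+W_1$ with $W_0=\varphi*h_{4r}$. Then
\[
\chi_rW_1=\sum_{\rho\in\{4r,8r,\dots\}}f_\rho,\qquad f_\rho:=\chi_r\cdot\big(\varphi*(h_{2\rho}-h_\rho)\big).
\]
By \eqref{classX},
\[
\|f_\rho\|_2\lesssim\rho^{-1/2},\qquad\|f_\rho\|_{H^1}\lesssim\vartheta^{-1}\rho^{-1/2},\qquad\|f_\rho\|_{H^2}\lesssim\rho^{3/2}.
\]
Interpolation gives $\|f_\rho\|_{H^{1/2}}\lesssim\min\big(1,(\vartheta\rho)^{-1/2}\big)$, and so
\[
\|\chi_rW_1\|_2\lesssim r^{-1/2},\qquad\|\chi_rW_1\|_{H^{1/2}}\lesssim\log r.
\]
Let $\mu=m+r^{-1}$. Then $\|\chi_r^4W_0\|_2\lesssim\mu^{1/2}$, and \eqref{interp} gives $\|\chi_r^3\nabla W_0\|_2\lesssim\mu^{1/4}r^{3/4}$.

We now expand $\Phi$. The part quadratic in $W_0$ is
\[
\lesssim r^{-1}\|\chi_r^4W_0\|_2\|\chi_r^3\nabla W_0\|_2\lesssim r^{-1/4}\mu^{3/4}\leq\mu.
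\]
In the mixed part, we integrate by parts to remove the derivative from $W_1$. It is then
\[
\lesssim r^{-1}\|\chi_rW_1\|_2\big(\|\chi_r^3\nabla W_0\|_2+r^{-1}\|\chi_r^4W_0\|_2\big)\lesssim r^{-3/4}\mu^{1/4}+r^{-5/2}\mu^{1/2}\lesssim\mu.
\]
The part quadratic in $W_1$ equals
\[
16\int\chi_r^5\nabla\chi_r\cdot\Im\big(\overline{\chi_rW_1}\,\nabla(\chi_rW_1)\big)\,dx.
\]
Since $r\chi_r^5\nabla\chi_r$ is bounded in $W^{1,\infty}$, this is $O(r^{-1}\|\chi_rW_1\|_{H^{1/2}}^2)=O(r^{-1}\log^2r)$.

Inserting these bounds into \eqref{mW}, we arrive at
\[
m(t)\lesssim\int_0^tm\,ds+r^{-1}\log^2r.
\]
By Gronwall's inequality, $\|w\|^2_{L^\infty_tL^2_x([0,T]\times B_r)}\lesssim r^{-1}\log^2r$. Letting $r\to\infty$ gives $w=0$. Theorem~\ref{THM:CQ} is proved. \qed

\end{document}
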